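# Semi-Orthogonal Scheduling of All Users: Optimal Grouping Accuracy and User Scaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multiuser diversity lets a base station with $M$ antennas find $M$ nearly orthogonal users in a large population. A round-robin scheduler needs more: it must partition all $K$ users into such groups, leaving nobody over. We determine the optimal accuracy exponent of this partition under Rayleigh fading. For every fixed $M\ge3$, the smallest achievable value of the largest correlation within a group is $K^{-1/M+o(1)}$. Equivalently, $K$ random unit vectors in $\mathbb C^M$ can be split into orthonormal bases up to this error. The exponent is the one a single user would obtain with free choice of partners, whereas matching the users to a fixed unitary codebook gives only $1/(2M-2)$. We then let $K$ grow as the power $\alpha$ of the signal-to-noise ratio (SNR). With unitary beamforming and the shortest possible frame, the worst user loses exactly $(1-2\alpha/M)^+$ degrees of freedom (DoF) to interference.

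## I. Introduction

User selection is a standard way to control interference in the multi-antenna downlink. Opportunistic and random beamforming [1], [2], semi-orthogonal user selection [3], and unitary codebook precoding [4] all exploit the presence of a few nearly orthogonal channels in a large population. Swannack *et al.* [5] studied the probability that one such set exists and found a phase transition.

These results concern the best users. When every user must be served, opportunistic scheduling incurs a delay that exceeds the minimum by a logarithmic factor [6]. Yoo and Goldsmith [3] proposed a round-robin alternative, which repeats semi-orthogonal selection until no user remains. Its last groups are formed from very few candidates, so multiuser diversity gives them no guarantee. This leaves a basic question unanswered: *how orthogonal can all the groups be when $K$ users are served in exactly $K/M$ slots?*

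One approach is to match the users to a fixed codebook of $K/M$ orthonormal bases. This is a minimax matching problem in real dimension $2M-2$, of the kind solved for cubes in [7], [8]. Up to logarithms, its accuracy is the codebook spacing $K^{-1/(2M-2)}$. That exponent is optimal for $M=2$. We know of no better guarantee for $M\ge3$.

The question also asks for a perfect matching in a sparse random hypergraph. For independent hyperedges this is Shamir's problem, solved by Johansson, Kahn and Vu [9]. Here only the vertices are random, and the hyperedges are strongly dependent. Müyesser and Pokrovskiy [10] treat random vertex sets in finite groups, at densities far above the point where isolated vertices disappear. We reach that point up to a factor $K^{o(1)}$. There a typical user has no neighbour close enough to take its place in a group.

Our contributions are the following.

- **Large-$K$ case.** For every $M\ge3$, the optimal grouping accuracy is $K^{-1/M+o(1)}$ (Theorem 3.1).
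- **High-SNR case.** We find the exact worst-user DoF loss of unitary round-robin scheduling. The critical user scaling exponent is $M/2$ (Theorem 4.1).

The proof draws on several earlier ideas. It uses the nibble [11], with a thinning coupling in the spirit of [12], followed by absorption [13] based on signed decompositions, as in design theory [14]. It also resamples a planted structure from its posterior, as in [15]. Lemma 3.1 is a quantitative integer analogue of Gleason's theorem [16], and its square-root step resembles the Solovay–Kitaev argument [17].

Section II gives the model. Sections III and IV treat the two regimes, and Section V concludes. The lemmas are proved in the appendices.

*Notations:* $\Omega$ is the set of lines in $\mathbb C^M$, represented by unit vectors. It carries the uniform law $\mu$ and the metric $d(x,y)=(1-|x^Hy|^2)^{1/2}$. Matrix norms are Frobenius norms. The constants $C,c>0$ depend only on $M$ and on parameters declared fixed. We write w.h.p. for "with probability tending to one", and $K$ is always sufficiently large.

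## II. System Model

A base station with a fixed number $M\ge3$ of antennas serves $K$ single-antenna users, where $M$ divides $K$. The channels $h_k\sim\mathcal{CN}(0,I_M)$ are independent, known at the base station, and constant over a frame of $K/M$ slots. Their directions $x_k$ are i.i.d. with law $\mu$.

Each user is served in exactly one slot. Each slot uses $M$ orthonormal beams of equal power, with total SNR $\rho$. If user $k$ receives the beam $\phi_k$, put $g_k=\rho\|h_k\|^2/M$ and $d_k=d(x_k,\phi_k)$. Treating interference as noise, its rate is
$$\log_2\Big(1+\frac{g_k(1-d_k^2)}{1+g_kd_k^2}\Big)=\log_2(1+g_k)-\Delta_k,\qquad \Delta_k=\log_2(1+g_kd_k^2).\tag{1}$$
Thus $\Delta_k$ is the loss relative to an interference-free matched beam. Let $\Delta^*$ be the minimum of $\max_k\Delta_k$ over all groupings and beams.

**Definition 2.1.** A *$\delta$-basis* is an $M$-tuple of lines with $|x^Hy|\le\delta$ for every two of its members. The *grouping accuracy* $\delta^*$ is the least $\delta$ for which $x_1,\dots,x_K$ can be partitioned into $\delta$-bases.

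By the polar decomposition, a $\delta$-basis lies within $C\delta$ of an orthonormal basis. Conversely, a tuple within $\delta$ of an orthonormal basis is a $2\delta$-basis.

Let $\nu$ be $\mu^M$ conditioned on being a $\delta$-basis. Let $W$ be its density and $W_s$ the marginal density of $s$ coordinates. For small $\delta$, the lines $\delta$-orthogonal to $i<M$ given pairwise $\delta$-orthogonal lines have measure $\Theta(\delta^{2i})$. Hence
$$W=\Theta(\delta^{-M(M-1)})\ \text{on $\delta$-bases},\qquad W_1=1,\qquad W_s\le C\delta^{-s(s-1)}.\tag{2}$$
A *pool* is a list of independent samples from $\nu$. A *random link* of $x$ is an $(M-1)$-tuple with density $W(x,\cdot)$.

## III. Optimal Grouping Accuracy: Large-$K$ Analysis

### A. A Lower Bound

**Proposition 3.1.** A given user belongs to some $\delta$-basis of users with probability at most $C(K\delta^M)^{M-1}$. The same bound therefore holds for $\Pr\{\delta^*\le\delta\}$.

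*Proof:* Apply (2) and a union bound over the $M-1$ partners. ∎

### B. Signed Decompositions

Consider finite integer combinations $\xi$ of points of $\Omega$, and let $|\xi|$ be the sum of the absolute coefficients. We identify a set, a tuple or a pool with the sum of its points.

**Definition 3.1.** The *length* $\operatorname{len}(\xi)$ is the least number of terms in an expression of $\xi$ as a signed sum of $\delta$-bases. The *defect* $\operatorname{def}(\xi)$ is the least number of negative terms in such an expression.

Both quantities are subadditive. A set can be partitioned into $\delta$-bases exactly when its defect is zero.

Put $m(x)=xx^H-I/M$ and extend $m$ linearly. Every $\delta$-basis $e$ has $\|m(e)\|\le C\delta$, so
$$\|m(\xi)\|\le C\delta\operatorname{len}(\xi).\tag{3}$$
Apart from divisibility, this is essentially the only obstruction to a short decomposition.

**Lemma 3.1.** Fix $\gamma>0$. For all small $\delta$ and every $\xi$ whose coefficient sum is divisible by $M$,
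$$\operatorname{len}(\xi)\le C\big(\delta^{-\gamma}|\xi|+\delta^{-1}\|m(\xi)\|\big).$$

*Proof:* See Appendix A. ∎

### C. Grouping Most Users and Absorbing the Rest

Fix $0<\epsilon<1/(2M)$ and set
$$\delta=K^{-1/M+\epsilon},\qquad\theta=K^{-\epsilon/20}.$$
Fix $\gamma$ so small that $\delta^{-\gamma}\le\theta^{-1/100}$. By (2),
$$\lambda^{1-s}W_s\le C(\lambda\delta^s)^{1-s}\le C\theta^{20}\qquad(2\le s\le M,\ \lambda\ge\theta^7K).\tag{4}$$

**Lemma 3.2.** Let $V$ consist of $n$ i.i.d. uniform lines, where $M\mid n$ and $K/3\le n\le K$. It can be coupled with a pool $B$ of size $\lfloor K/(4M)\rfloor$ so that w.h.p. $V=B+N+U$. Here $N$ is a sum of $\delta$-bases, $U\subseteq V$, and $\operatorname{len}(U)\le\theta^5K$.

*Proof:* See Appendix B. ∎

The next lemma says that a pool can give up, or take in, the links of bases that are not themselves present. The error is proportional to the number of these bases, however large the pool is by comparison.

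**Lemma 3.3.** Let $e_1,\dots,e_j$, with $j\le\theta^5K$, be independent random $\delta$-bases whose densities with respect to $\nu$ are bounded by a fixed constant. Give their $Mj$ points conditionally independent random links, and let $Y$ be the sum of these links. Let $B$ be a pool of size $3\lceil\theta K\rceil$.

(a) There is a coupling in which $B$ is independent of $(e_1,\dots,e_j)$ and $\mathbb E\operatorname{def}(B-Y)\le\theta^{1/4}j$.

(b) If $B$ is independent of $Y$, then $\mathbb E\operatorname{def}(B+Y)\le\theta^{1/4}j$.

*Proof:* See Appendix C. ∎

The leftover users must also not compete too much for partners. Define
$$k_s(u,u')=\int W_{s+1}(u,\cdot)\,W_{s+1}(u',\cdot)\,d\mu^s,\qquad \psi=\frac{k_1}{K}\mathbf 1\{d\le\theta\}+\sum_{s=2}^{M-1}\frac{k_s}{K^s}.$$
Call $U$ *sparse* if $\sum_{u'\in U}\psi(u,u')\le\theta$ for all $u\in U$.

The lines $\delta$-orthogonal to both $u$ and $u'$ have measure at most $C\delta^4/d(u,u')^2$. Therefore
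$$k_1(u,u')\le C/d(u,u')^2.\tag{5}$$
Also $k_s\le\sup W_{s+1}$ and $\int k_s(u,\cdot)\,d\mu\le\sup W_s$. A ball of radius $r$ has measure $r^{2M-2}$, so (4) and (5) give $\psi\le C\theta^{20}$ and $\int\psi(u,\cdot)\,d\mu\le C\theta^2/K$. By the Chernoff bound, w.h.p. the set of all users is sparse, and then so is each of its subsets.

**Lemma 3.4.** Fix $c_0>0$. Let $U$ be a deterministic sparse set with $\operatorname{len}(U)\le\theta^5K$, and let $B$ be a pool of size at least $c_0K$. Then
$$\mathbb E\operatorname{def}(U+B)\le\theta^{1/5}\operatorname{len}(U).$$

*Proof:* See Appendix D. ∎

### D. The Optimal Exponent

**Theorem 3.1.** For every fixed $M\ge3$ and $\epsilon>0$, w.h.p.
$$K^{-1/M-\epsilon}\le\delta^*\le K^{-1/M+\epsilon}.$$

*Proof:* Proposition 3.1 gives the lower bound. For the upper bound we may assume $\epsilon<1/(2M)$. Split the users into two nearly equal halves with sizes divisible by $M$. Apply Lemma 3.2 to them independently, obtaining $V_i=B_i+N_i+U_i$ for $i=1,2$. Then $U_1$ is independent of $B_2$, and $U_2$ is independent of $B_1$. It suffices to show that w.h.p. $U_1+B_2$ has defect zero, since the same then holds for $U_2+B_1$.

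Cut $B_2$ into $r_0=\lceil120/\epsilon\rceil+1$ nearly equal pools and use them in turn, starting from $U=U_1$. If $B$ is the current pool, write $U+B=N-Z$, where $N$ and $Z$ are sums of $\delta$-bases and $Z$ has $z=\operatorname{def}(U+B)$ terms. Choose at most $Mz$ terms of $N$ whose sum $N'$ contains $Z$, and put $U'=N'-Z$. Then $U'\subseteq U+B$, its complement in $U+B$ is a sum of $\delta$-bases, and $\operatorname{len}(U')\le(M+1)z$. Continue with $U'$.

Each pool is independent of the set it receives. W.h.p. all these sets consist of users and are sparse. By Lemma 3.4 and Markov's inequality, w.h.p. every round multiplies the length by at most $\theta^{1/6}$. After $r_0$ rounds the length is less than one, so no user remains. ∎

**Remark 3.1.** The lower bound only requires one given user to find partners. Theorem 3.1 thus shows that serving all users at once costs nothing further in the exponent. For $M=4$ the accuracy is $K^{-1/4+o(1)}$, compared with $K^{-1/6}$ for a fixed codebook.

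## IV. Worst-User Rate Loss: High-SNR Analysis

We adopt the user scaling regime $K=\Theta(\rho^\alpha)$ of [18], with $\alpha>0$ fixed.

**Theorem 4.1.** As $\rho\to\infty$,
$$\frac{\Delta^*}{\log_2\rho}\to\Big(1-\frac{2\alpha}M\Big)^+\quad\text{in probability.}$$
If $\alpha>M/2$, then $\Delta^*\to0$ in probability.

*Proof:* By Theorem 3.1, w.h.p. some schedule has $d_k\le CK^{-1/M+\epsilon}$ for all $k$. Also $\max_k\|h_k\|^2\le C\log K$ w.h.p. Substituting in (1) and taking $\epsilon$ small proves the upper bound and the last assertion.

Conversely, suppose $\Delta^*\le\beta\log_2\rho$ with $0\le\beta<1-2\alpha/M$. W.h.p. only $o(K)$ users have $\|h_k\|^2<1/\log K$. By (1), every slot containing none of them is a $\delta_1$-basis, where $\delta_1=C(\rho^{\beta-1}\log K)^{1/2}$. So at least $K/2$ users belong to $\delta_1$-bases. Since $K\delta_1^M\to0$, this has vanishing probability by Proposition 3.1 and Markov's inequality. ∎

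**Remark 4.1.** Random orthonormal beams need $\alpha\ge M-1$ for full DoF, even when only the best $M$ users are served [18]. With beams chosen from full channel knowledge, $\alpha>M/2$ makes the interference negligible for every user.

## V. Conclusions

All $K$ users of a Rayleigh downlink can be partitioned into nearly orthogonal groups with accuracy $K^{-1/M+o(1)}$, and this exponent is optimal. This determines the worst-user DoF loss of unitary round-robin scheduling. The proof establishes existence only. An efficient grouping algorithm and the exact form of the factor $K^{o(1)}$ remain open.

## Appendix A: Proof of Lemma 3.1

We may assume $\gamma<1$. A *dipole* is a difference $x'-x$, with *base* $x$ and *size* $d(x,x')$. A dipole of size at most $\delta$ has length at most two: add an orthonormal basis of $x^\perp$ to each endpoint. By subdivision, a dipole of size $s$ has length at most $C(1+s/\delta)$.

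The traceless Hermitian matrices have a basis of the form $E_a=x_ay_a^H+y_ax_a^H$ with $x_a,y_a$ orthonormal. For $Z=\sum_az_aE_a$ with all $|z_a|\le1/2$, put $\varphi_a=\frac12\arcsin z_a$ and
$$R(Z)=\sum_a\big[\operatorname{line}(x_a\cos\varphi_a+y_a\sin\varphi_a)-\operatorname{line}(x_a\cos\varphi_a-y_a\sin\varphi_a)\big].\tag{6}$$
Then $m(R(Z))=Z$ and $R(0)=0$. The endpoints in (6) are Lipschitz functions of $Z$.

For a unit vector $x$ and $v\perp x$, write $[x,v]=\operatorname{line}(x+v)-\operatorname{line}(x)$. The symbol $\equiv$ means equality up to a bounded number of signed orthonormal bases.

*1) Moving a dipole.* For orthonormal $x,y$ and real $|t|\le1$, the vectors $x+ty$ and $y-tx$ are orthogonal and span the same plane as $x,y$. Hence
$$[x,ty]\equiv-[y,-tx].\tag{7}$$
Changing $y$ by a vector of norm $r$, with $x$ fixed, changes $[x,ty]$ by a dipole of size at most $|t|r$. By (7), the same holds modulo $\equiv$ when $x$ changes and $y$ is fixed.

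Let $(x',y')$ be an orthonormal pair within a small Euclidean distance $r$ of $(x,y)$. Since $M\ge3$, there is a unit vector $z\perp x,y$. Let $y_1$ be the normalization of $y+\sqrt r\,z$. Let $x_1$ be the normalized projection of $x$ onto $\{y_1,y'\}^\perp$. We have $x\perp y_1$, $|x^Hy'|\le r$ and $d(y_1,y')\ge c\sqrt r$, so $\|x_1-x\|\le C\sqrt r$. The path
$$(x,y)\to(x,y_1)\to(x_1,y_1)\to(x_1,y')\to(x',y')$$
shows that
$$[x,ty]-[x',ty']\equiv\text{four dipoles of size at most }C_0|t|\sqrt r,\tag{8}$$
where $C_0$ depends only on $M$.

Let $s=\|v\|+\|w\|$ be small. Then $[x,v+w]-[x,v]=[x',w']$ with $x'=x+O(s)$ and $w'=w+O(s^2)$. Moving $[x,w]$ to $x'$ by (8) gives
$$[x,v+w]\equiv[x,v]+[x,w]+O(1)\text{ dipoles of size }O(s^{3/2}).\tag{9}$$

*2) Collecting dipoles on a net.* By (8), a small dipole of size $s$ can be moved to any base within distance $2r$, leaving four error dipoles of size at most $\beta s$, where $\beta=O(\sqrt r)$. Fix $r$ so that $4\beta^\gamma\le1/2$, and fix a finite $r$-net of $\Omega$.

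Take a bounded list of dipoles of total size $s\le r/2$. Place a marker at each net point. Move a dipole to the nearest marker, and then move that marker to the other endpoint of the moved dipole. Treat the remaining dipoles and the errors in the same way, setting aside those of size at most $\delta$.

From one generation of errors to the next, both the sum of the sizes and the sum of their $\gamma$-th powers at least halve. Thus $O(\delta^{-\gamma})$ dipoles are processed. The markers move by at most $2s\le r$ in total, so they remain a $2r$-net. Up to a term of length $O(\delta^{-\gamma})$, the list therefore equals
$$D(\mathbf v)=\sum_{a\text{ in the net}}[a,v_a],\qquad|\mathbf v|:=\sum_a\|v_a\|\le3s.$$

*3) Shrinking the result.* We claim that, for small $|\mathbf v|$, we have $D(\mathbf v)\equiv$ a bounded list of dipoles of total size at most
$$|\mathbf v|/10+C|\mathbf v|^{3/2}+C\|m(D(\mathbf v))\|.\tag{10}$$

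Let $\mathcal V$ be the real direct sum of all tangent spaces of $\Omega$. A tangent vector is a pair $(x,v)$ with $v\perp x$, taken up to a common phase. Put $m'(x,v)=xv^H+vx^H$, so that $m([x,v])=m'(x,v)+O(\|v\|^2)$.

For orthonormal pairs, assign weight $1$ to $(x,y)$ and weight $0$ to $(x,y)-(y,x)$. Assign weight $\sqrt{r'}$ to $(x,y)-(x',y')$ when the pairs are at a small distance $r'$. Let $p$ be the seminorm on $\mathcal V$ given by the infimum of the weighted absolute coefficients over finite real combinations of these elements.

We show that $p$ vanishes on $\ker m'$. By the Hahn–Banach theorem, it suffices to show that every linear functional $F$ with $|F|\le p$ vanishes there. Such an $F$ is continuous and symmetric on orthonormal pairs. After convolution with a smooth approximate identity on $U(M)$, we may assume that it is smooth.

Extend $F$ homogeneously to all orthogonal pairs. It is then real-linear in each argument, and $F(ix,iv)=F(x,v)$. Write $F(x,v)=\operatorname{Re}v^HT(x)$ with $T(x)\in\mathbb C^M/\mathbb Cx$. Then $v^HT(x)=F(x,v)+iF(x,iv)$ is complex-linear in $x\in v^\perp$, and $T$ is a vector field on $\Omega$.

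In a chart $x=(1,z)$, write $T=(0,\zeta(z))$. The linearity just noted implies that $\partial_{\bar t}\,\zeta(z+tw)|_{t=0}$ is parallel to $w$ for every $w$. An antilinear map of $\mathbb C^{M-1}$ that maps every line into itself is zero, because $M-1\ge2$. So $T$ is holomorphic. Every holomorphic vector field on projective space has the form $T(x)=Ax$. By symmetry,
$$F(x,v)=\tfrac14\operatorname{Tr}\big[(A+A^H)\,m'(x,v)\big],$$
which vanishes on $\ker m'$.

The part of $\ker m'$ supported on the net is finite-dimensional. For each vector in a basis of it, fix a finite representation of sufficiently small weight. Write $\mathbf v=\mathbf v_0+\mathbf v_1$ on the net, with
$$m'(\mathbf v_0)=0,\qquad|\mathbf v_1|\le C\big(\|m(D(\mathbf v))\|+|\mathbf v|^2\big).$$
Expanding $\mathbf v_0$ gives an identity in $\mathcal V$ with boundedly many terms, each of size $O(|\mathbf v|)$. By (9), it holds for the corresponding dipoles up to errors of size $O(|\mathbf v|^{3/2})$. Applying (7)–(9) to its terms proves (10).

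*4) Conclusion.* First let $\xi$ be a bounded list of dipoles with $m(\xi)=0$ and total size below a small constant. Alternate Steps 2 and 3 for $L=\lceil\log_2(1/\delta)\rceil$ rounds. The discarded part has length $O(L\delta^{-\gamma})$. By (3), $\|m(D(\mathbf v))\|=O(L\delta^{1-\gamma})$ throughout. Each round thus replaces $|\mathbf v|$ by at most $|\mathbf v|/2+O(L\delta^{1-\gamma})$. At the end $|\mathbf v|=O(L\delta^{1-\gamma})$, and subdivision gives $\operatorname{len}(\xi)=O(L\delta^{-\gamma})$.

For general $\xi$, add signed orthonormal bases to make the coefficient sum zero. Then add $q$ copies of $R(-m(\xi)/q)$, with $q=\lceil C|\xi|\rceil$. These additions have length $O(|\xi|+\|m(\xi)\|/\delta)$, and the result has matrix zero. Cut it into $O(|\xi|)$ dipoles $\xi_i$ of size at most a small constant $s_0$.

The Steinitz lemma [19] orders any zero-sum family of vectors of norm at most $s$ in $\mathbb R^n$ so that all partial sums have norm at most $ns$. We may therefore assume that the partial sums $Z_i$ of the $m(\xi_i)$ are $O(s_0)$. The first case applies to every term of
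$$\sum_i\xi_i=\sum_i\big(\xi_i+R(Z_{i-1})-R(Z_i)\big).$$
Decreasing $\gamma$ absorbs the factor $L$. ∎

## Appendix B: Proof of Lemma 3.2

We use the marking theorem and the Mecke formula for Poisson processes [20]. Put $\sigma=\theta^6$ and $q=e^{-\sigma(1+\sigma)}$. Let $X_1,\dots,X_M$ be independent Poisson processes of intensity $\lambda\mu$, where $\lambda\ge\sigma K$. Define
$$D_i(x)=\lambda^{1-i}\sum_{x_1\in X_1,\dots,x_{i-1}\in X_{i-1}}W_i(x_1,\dots,x_{i-1},x).$$

Expand $\mathbb E(D_i(x)-1)^{2l}$ according to the coincidences among $2l$ tuples. A tuple sharing no point with the others contributes the factor one, so all patterns containing such a tuple cancel. In each remaining pattern, at least $l$ tuples share a point with an earlier tuple. Integrating from the last tuple to the first, each of these contributes at most $C\theta^{20}$ by (4). The moment is therefore $O_l(\theta^{20l})$, and
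$$\Pr\{D_i(x)>1+\sigma\}=O_l(\theta^{8l})\quad\text{for every fixed }l.\tag{11}$$

Say that a process of $M$-tuples has *level $i$* if, given $X_1,\dots,X_i$, it is Poisson with intensity
$$\sigma q^{M-i}\lambda^{1-i}\,W\;d\big(X_1\times\dots\times X_i\times\mu^{M-i}\big).$$
Sample a process of level $M$, and pass from level $i$ to level $i-1$ as follows.

Given $X_1,\dots,X_{i-1}$, the points $x\in X_i$ independently carry Poisson numbers of tuples, with means $w(x)=\sigma q^{M-i}D_i(x)$. Suppose for now that $D_i\le1+\sigma$, so that $qe^{w}\le1$. Discard every point carrying two or more tuples. Keep each other point, with its tuple if it has one, with probability $qe^{w(x)}$.

By the marking theorem, the kept tuples have level $i-1$. The kept points without a tuple form a Poisson process $X_i'$ of intensity $q\lambda\mu$. This process is independent of the kept tuples, of $X_1,\dots,X_{i-1}$, and of $X'_{i+1},\dots,X'_M$, jointly.

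On the set where $D_i>1+\sigma$, substitute independent processes with the required intensities. Declare failure if $X_i$ or a substitute has a point there. By (11), the failure probability is smaller than every fixed power of $1/K$.

At level zero we have a Poisson process of $\delta$-bases with intensity $\sigma q^M\lambda\nu$, independent of $X_1',\dots,X_M'$. Barring failure, these bases are disjoint from one another and from the $X_i'$. The expected number of lost points is $M\lambda(1-q-\sigma q^M)=O(\sigma^2\lambda)$.

Start with $\lambda=(n-n^{2/3})/M$, so that the $X_i$ can be placed inside $V$ w.h.p. Repeat the construction on the $X_i'$ until $\lambda<\sigma K$. The values of $\lambda$ sum to $O(K/\sigma)$, so w.h.p. the uncovered set $U$ has at most $\sigma K\log K$ points.

The extracted bases together form a Poisson process with intensity proportional to $\nu$. We may list them as an initial segment of an i.i.d. sequence, whose first $\lfloor K/(4M)\rfloor$ terms form $B$. W.h.p. the segment contains $B$.

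The matrix $m$ has mean zero under both $\mu$ and $\nu$. Chebyshev's inequality therefore gives $\|m(U)\|\le\sqrt K\log K$ w.h.p. By Lemma 3.1,
$$\operatorname{len}(U)\le C\big(\theta^{6-1/100}K+K^{5/6}\big)\log K\le\theta^5K.\qquad∎$$

## Appendix C: Proof of Lemma 3.3

A basis together with links of its points is a *star*, and the basis is its *centre*. The link sum of one star, taken with either sign, has defect at most $M$. So replacing a star changes the defects in the lemma by $O(1)$.

We use Marton's inequality [21]. If $Q$ is a product law on $s$ coordinates, any law $P$ can be coupled with $Q$ so that the expected number of differing coordinates is at most $\sqrt{s\,\mathrm{KL}(P\|Q)/2}$.

In Steps 1–4 the centres have law exactly $\nu$, we allow $j\le\theta^4K$, and the pool has size $T=\lceil\theta K\rceil$. We prove (a) and (b) in that case with the bound $\theta^{1/3}j$.

*1) Choosing a size.* Let $L_t$ be the density, with respect to $\mu^{Mt}$, of the randomly ordered points of a pool of size $t$. Let $H_t=\int L_t\log L_t$. By (2), $0\le H_t\le Ct\log K$. Choose $t\le T$ to maximize $H_t+\theta t$. The maximum is at least $\theta T$, so
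$$t\ge\theta^3K,\qquad H_{t-i}-H_t\le\theta i\quad(0\le i\le t).\tag{12}$$

Let $e_1,\dots,e_t$ be a pool with point set $S$. Let $f_1,\dots,f_t$ be a conditionally independent copy given $S$. Call $i\le j$ *clean* if the points of $e_i$ lie in $M$ different $f$-bases, none of which contains another point of $e_1,\dots,e_j$. Let $J$ be the set of clean indices. For $i\in J$, these $f$-bases provide links, which we order randomly. Let $Y_J$ be their sum, and let $f'$ list the remaining $t-M|J|$ of the $f$-bases in random order. Then
$$f'+Y_J=\sum_{i\notin J,\ i\le t}e_i,\qquad\sum_{i>j}e_i-Y_J=f'-\sum_{i\notin J,\ i\le j}e_i.\tag{13}$$

*2) Most indices are clean.* By exchangeability, an $f$-basis meets both $e_1$ and one of $e_2,\dots,e_j$ with probability $O(j/t)=O(\theta)$.

Let $\mathcal E$ be the event that an $f$-basis contains two points of $e_1$. Put $r=L_t(S)/L_{t-1}(S\setminus e_1)$. For any event $\mathcal A$ determined by $(e_1,f)$, a change of measure gives
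$$\mathbb E[r\mathbf 1_{\mathcal A}]\le\mathbb E[W(z)\mathbf 1_{\mathcal A}(z,f)],$$
where $z$ consists of $M$ uniformly chosen distinct points of the pool $f$.

The tuple $z$ meets the $f$-bases in blocks of sizes $s_1,s_2,\dots$ with probability $O(\prod_a t^{1-s_a})$. Given the blocks, it has density $\prod_aW_{s_a}$. If all blocks are singletons, the contribution is at most one. Every other pattern contributes $O(\theta^{20})$ by (4). Hence $\mathbb Er\le1+O(\theta)$ and $\mathbb E[r\mathbf 1_{\mathcal E}]=O(\theta)$.

By (12), $\mathbb E\log r\ge-\theta$. Thus the nonnegative variable $r-1-\log r$ has mean $O(\theta)$, and $\Pr\{r<1/2\}=O(\theta)$. It follows that $\Pr(\mathcal E)=O(\theta)$. Therefore
$$\mathbb E(j-|J|)=O(\theta j),\qquad\operatorname{Ent}(J)=O(\theta j\log K),\tag{14}$$
where $\operatorname{Ent}$ is Shannon entropy.

*3) The clean stars are almost independent.* For a fixed $J_0\subseteq\{1,\dots,j\}$ of size $s$, define a reference law $Q_{J_0}$. Under it, the stars indexed by $J_0$ are i.i.d. with centres of law $\nu$ and random links, and $f'$ is an independent pool. The other $j-s$ centres consist of uniformly chosen distinct points of $f'$.

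Write $(a)_b$ for a falling factorial. Given $S$, any particular value of $(e_1,\dots,e_j)$ has probability
$$\frac{\prod_{i\le j}W(e_i)}{(Mt)_{Mj}}\cdot\frac{L_{t-j}(S\setminus\{e_1,\dots,e_j\})}{L_t(S)}.$$
The clean centres can be positioned in $f$ in $M^{Ms}(t)_{Ms}\le(Mt)_{Ms}$ ways. The other centres can be positioned in $f'$ in at most $(Mt-Ms)_{M(j-s)}$ ways. The product of these bounds is $(Mt)_{Mj}$. So on $\{J=J_0\}$, the joint law of the centres, the clean links and $f'$ has density at most
$$(\sup W)^{j-s}\,\frac{L_{t-j}(S\setminus\{e_1,\dots,e_j\})}{L_t(S)}$$
with respect to $Q_{J_0}$. Let $P_J$ be this joint law conditioned on $J$. By (12) and (14),
$$\mathbb E\,\mathrm{KL}(P_J\|Q_J)\le\operatorname{Ent}(J)+C\,\mathbb E(j-|J|)\log K+H_{t-j}-H_t=O(\theta j\log K).\tag{15}$$

*4) Coupling.* Under $Q_J$, the clean links are independent random links given all $j$ centres. Apply the chain rule to (15), and then Marton's inequality conditionally on $J$ and the centres. Changing $O(j\sqrt{\theta\log K})$ links in expectation makes their conditional law exact. Give fresh links to the other centres. The pool $e_{j+1},\dots,e_t$, extended independently to size $T$, is independent of the centres. The second identity in (13) now gives (a).

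Under $Q_J$, the clean stars are also i.i.d. given $f'$. Apply Marton's inequality conditionally on $(J,f')$, and add fresh stars for the other indices. This produces $j$ i.i.d. stars independent of $f'$, again with $O(j\sqrt{\theta\log K})$ expected changes. By the first identity in (13), their link sum satisfies $\mathbb E\operatorname{def}(f'+Y)\le\theta^{1/3}j$. Since $f'$ is part of a pool and adding bases cannot increase the defect, (b) follows.

*5) Bounded densities.* Let the densities $p_i$ of the centres be at most $A\ge2$. For each $i$ draw $L=\lceil A\log K\rceil$ samples from $\nu$, accepting each with probability $p_i/A$. Let $e_i$ be the first accepted sample. With probability at most $1/K$ there is none. In that case draw its star independently, at a cost $O(1)$ in defect.

Call the other samples *dummies*. Given the acceptance pattern, the dummies are independent and have densities at most $A$. The pattern and the dummies are jointly independent of the $e_i$.

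For (a), apply Step 4 to all $jL$ samples, using a pool $B'$ independent of the samples and the pattern. By the same rejection sampling, a second pool $B''$ of size $T\ge jL^2$ contains each dummy except with probability $1/K$. We generate $B''$ from the dummies and the pattern alone, so it is independent of $B'$ and the $e_i$. A dummy together with its links is a sum of $\delta$-bases. Hence $\mathbb E\operatorname{def}(B'+B''-Y)=O(\theta^{1/3}jL)$.

For (b), give the dummies random links, with sum $Y'$. Step 4 bounds $\operatorname{def}(B'+Y+Y')$ for an independent pool $B'$. Conditionally on the pattern, the previous paragraph bounds $\operatorname{def}(B''-Y')$ for a pool $B''$ of size $2T$ that is independent of $(B',Y)$. Adding the two bounds gives $O(\theta^{1/3}jL^2)\le\theta^{1/4}j$. All size conditions hold because $jL^3\le\theta^4K$. ∎

## Appendix D: Proof of Lemma 3.4

Write $U$ as a signed sum of $j=\operatorname{len}(U)$ bases, called the *initial bases*. Pair the occurrences of points that cancel. A *site* is such a pair or an uncancelled point of $U$. Each initial basis has $M$ sites, and each site belongs to at most two initial bases. We replace this fixed decomposition by a random one to which Lemma 3.3 applies.

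*1) Random trees.* Independently for each site $u$, draw a random link $(x_1,\dots,x_{M-1})$. For each $x_i$ draw a uniform orthonormal basis of $x_i^\perp$, conditioned on $|u^Hy|^2\le3/4$ for all its members $y$. This condition has probability at least $c$. Let $\tau(u)$ be the sum of these $(M-1)^2$ *leaves*. Then $m(\tau(u))=m(u)+O(\delta)$.

Each leaf has bounded density with respect to $\mu$. Indeed, its density at an admissible $y$ is at most $C$ times the average of $W_2(u,x)$ over $x\perp y$. This average is bounded because the projection of $u$ on $y^\perp$ has norm at least $1/2$.

For an initial basis $e$, let $\tau(e)$ be the sum of $\tau$ over its sites. Then
$$\sum_{u\in U}\tau(u)=\sum_e\pm\,\tau(e),\qquad m(\tau(e))=O(\delta).$$

*2) Decomposing $\tau(e)$.* Call a random $(\delta/10)$-basis *spread* if it lies within $\delta/10$ of any prescribed tuple with probability at most $C\delta^{M(M-1)}$. The ordered orthonormal bases of lines form a homogeneous manifold of dimension $M(M-1)$. So a $(\delta/10)$-basis is spread whenever it lies within $\delta$ of a $\delta$-basis whose law is at most $C$ times a unitarily invariant law.

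Let $y_1,\dots,y_a$ be the leaves of $\tau(e)$, where $a=M(M-1)^2$. Independently for each $e$, draw:

- the points $p_1,\dots,p_a$ of $(M-1)^2$ uniform orthonormal bases;
- a Haar unitary matrix $g$;
- a matrix $A_0$, uniform in the unit ball of traceless Hermitian matrices.

Put $A_i=A_{i-1}+m(y_i)-m(p_i)$. With $R$ from (6), let $\tilde R(Z)$ be $n_0$ copies of $gR(g^HZg/n_0)$, where $n_0$ is a large constant. Then
$$\tau(e)=\sum_i\xi_i+\sum_ip_i+\big(\tilde R(A_a)-\tilde R(A_0)\big),\qquad\xi_i=y_i-p_i+\tilde R(A_{i-1})-\tilde R(A_i).\tag{16}$$

Each $\xi_i$ has bounded size, coefficient sum zero and matrix zero. It is an equivariant function of $(y_i,p_i,A_{i-1},g)$. Given the leaves and the $p$'s, the matrix $A_{i-1}$ is uniform in a unit ball with bounded centre. The law of this quadruple is therefore at most $C$ times an invariant law.

For an independent Haar unitary $h$, decompose $h^{-1}\xi_i$ by Lemma 3.1 with tolerance $\delta/10$, and rotate the result by $h$. The decomposition can be chosen measurably, since the conditions are semialgebraic. Pad it to a fixed length with uniform orthonormal bases taken with both signs. Every basis in the resulting list is spread.

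For large $n_0$, the last term of (16) consists of boundedly many dipoles of size at most $\delta/10$. Each has one endpoint in $\tilde R(A_0)$, and that endpoint is uniform on $\Omega$. Adding a uniform basis of its orthogonal complement to both endpoints expresses the dipole as a difference of spread bases.

Thus $\tau(e)$ is the sum of a signed list of $O(\delta^{-\gamma})$ spread bases, with deterministic length and signs. Colour the initial bases with $M+1$ colours so that those sharing a site differ in colour. Group the new bases by the colour and sign of their initial basis and by their position in the list. This gives $O(\delta^{-\gamma})$ *layers*, each consisting of at most $j$ independent spread bases of one sign. The signed sum of all layers is $\sum_{u\in U}\tau(u)$.

*3) Perturbation.* In this last identity, pair each positive occurrence of a point either with a negative occurrence or with a leaf belonging to $U$. Move each pair to a uniform point within distance $\delta/10$, independently. The identity persists, with perturbed leaves $\tilde\tau(u)$.

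The bases in one layer remain independent, because their points belong to different pairs. Each is now a $\delta$-basis with density at most
$$C\delta^{M(M-1)}\delta^{-2M(M-1)}\le CW.$$
So Lemma 3.3 applies to every layer.

Similarly, the perturbed leaves below a given $x_i$ have density at most $C\delta^{(M-1)(M-2)}\delta^{-2(M-1)^2}\le CW(x_i,\cdot)$. Let $b_i$ be the $\delta$-basis consisting of $x_i$ and these leaves. The trees $(b_1,\dots,b_{M-1})$ of the points $u\in U$ are independent. Their densities with respect to $\nu^{M-1}$ satisfy $\vartheta_u\le CW(u,x_1,\dots,x_{M-1})$.

*4) Finding the trees in a pool.* Let $X_1,\dots,X_{M-1}$ be independent Poisson processes of intensity $\lambda\nu$, where $\lambda=c_0K/(4M)$. Except with exponentially small probability, they fit in a pool $B_0$ of size $\lfloor c_0K/2\rfloor$. Put $\Lambda=\log K$. A process of trees has *level $i$* if, given $X_1,\dots,X_i$, it is Poisson, with intensity
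$$\Lambda\lambda^{-i}\vartheta_u\;d\big(X_1\times\dots\times X_i\times\nu^{M-1-i}\big)$$
for each root $u\in U$.

Start at level $M-1$. At level $i$, let $w(b)$ be the mean number of trees carried by $b\in X_i$, given $X_1,\dots,X_{i-1}$. Keep the trees of those $b$ that carry exactly one. By the marking theorem, their intensity is $e^{-w}$ times that of level $i-1$. Add independent artificial trees to make up the difference. By the Mecke formula, the expected number added is at most
$$\lambda\,\mathbb E\!\int w^2\,d\nu\le C\Lambda^2\sum_{u,u'\in U}\sum_{s=1}^{M-1}K^{-s}k_s(u,u')\le C\Lambda^2|U|\Big(\theta+\frac{|U|}{\theta^2K}\Big)\le C\Lambda^2\theta j.$$
Here we used sparseness, (5), and $|U|\le Mj\le M\theta^5K$.

At level zero, choose one tree uniformly for each root. If there is none, which has probability $1/K$, draw an artificial one. The chosen trees have exactly the law in Step 3. Those that are not artificial use distinct members of $B_0$. Since $u+\sum_ib_i-\tilde\tau(u)$ is a $\delta$-basis,
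$$\mathbb E\operatorname{def}\Big(U+B_0-\sum_{u\in U}\tilde\tau(u)\Big)\le C\theta j\log^2K.\tag{17}$$
We attach $B_0$ to the construction of Steps 1–3 by sampling it from its conditional law given the trees.

*5) Exchanging the links.* Condition on everything constructed so far. For each positive layer $l$, independently sample its links and a pool $B_l$ from the coupling of Lemma 3.3(a), given its centres. Each pair from Step 3 now has one link, and these links are conditionally independent with the correct laws. Use the same link at the other member of the pair. Give each negative layer a fresh independent pool $B_l$.

All the pools, including $B_0$, are mutually independent. This is because the conditional law of each positive pool does not depend on its centres. Their total size is at most $c_0K/2+O(\delta^{-\gamma}\theta K)$, so together they can be taken as part of $B$.

Let $Y_l$ be the link sum of layer $l$. The combination
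$$N=\sum_{u\in U}\tilde\tau(u)+\sum_{l\text{ positive}}Y_l-\sum_{l\text{ negative}}Y_l$$
consists of the leaves of $U$, each with its own link. It is therefore a sum of $\delta$-bases. Finally,
$$U+B_0+\sum_lB_l=\Big(U+B_0-\sum_{u\in U}\tilde\tau(u)\Big)+N+\sum_{l\text{ positive}}(B_l-Y_l)+\sum_{l\text{ negative}}(B_l+Y_l).$$
By subadditivity, (17) and Lemma 3.3,
$$\mathbb E\operatorname{def}(U+B)\le C\theta j\log^2K+C\theta^{-1/100}\theta^{1/4}j\le\theta^{1/5}j.\qquad∎$$

## References

[1] P. Viswanath, D. Tse, and R. Laroia, "Opportunistic beamforming using dumb antennas," *IEEE Trans. Inf. Theory*, 2002.

[2] M. Sharif and B. Hassibi, "On the capacity of MIMO broadcast channels with partial side information," *IEEE Trans. Inf. Theory*, 2005.

[3] T. Yoo and A. Goldsmith, "On the optimality of multiantenna broadcast scheduling using zero-forcing beamforming," *IEEE J. Sel. Areas Commun.*, 2006.

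[4] K. Huang, J. G. Andrews, and R. W. Heath, Jr., "Performance of orthogonal beamforming for SDMA with limited feedback," arXiv:cs/0606121.

[5] C. Swannack, E. Uysal-Biyikoglu, and G. W. Wornell, "Finding NEMO: Near mutually orthogonal sets and applications to MIMO broadcast scheduling," in *Proc. Int. Conf. Wireless Networks, Commun. and Mobile Computing*, 2005.

[6] M. Sharif and B. Hassibi, "Delay considerations for opportunistic scheduling in broadcast fading channels," *IEEE Trans. Wireless Commun.*, 2007.

[7] T. Leighton and P. Shor, "Tight bounds for minimax grid matching with applications to the average case analysis of algorithms," *Combinatorica*, 1989.

[8] P. W. Shor and J. E. Yukich, "Minimax grid matching and empirical measures," *Ann. Probab.*, 1991.

[9] A. Johansson, J. Kahn, and V. Vu, "Factors in random graphs," *Random Struct. Algorithms*, 2008.

[10] A. Müyesser and A. Pokrovskiy, "A random Hall–Paige conjecture," *Invent. Math.*, 2025.

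[11] V. Rödl, "On a packing and covering problem," *European J. Combin.*, 1985.

[12] O. Riordan, "Random cliques in random graphs and sharp thresholds for $F$-factors," *Random Struct. Algorithms*, 2022.

[13] V. Rödl, A. Ruciński, and E. Szemerédi, "A Dirac-type theorem for 3-uniform hypergraphs," *Combin. Probab. Comput.*, 2006.

[14] P. Keevash, "The existence of designs," arXiv:1401.3665.

[15] E. Mossel, J. Niles-Weed, N. Sun, and I. Zadik, "A second moment proof of the spread lemma," arXiv:2209.11347.

[16] A. M. Gleason, "Measures on the closed subspaces of a Hilbert space," *J. Math. Mech.*, 1957.

[17] C. M. Dawson and M. A. Nielsen, "The Solovay–Kitaev algorithm," *Quantum Inf. Comput.*, 2006.

[18] H. D. Nguyen, R. Zhang, and H. T. Hui, "Multi-cell random beamforming: Achievable rate and degrees of freedom region," *IEEE Trans. Signal Process.*, 2013.

[19] V. S. Grinberg and S. V. Sevast'yanov, "Value of the Steinitz constant," *Funct. Anal. Appl.*, 1980.

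[20] G. Last and M. Penrose, *Lectures on the Poisson Process*. Cambridge Univ. Press, 2017.

[21] K. Marton, "A simple proof of the blowing-up lemma," *IEEE Trans. Inf. Theory*, 1986.
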